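\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\Rch}{\operatorname{RR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mfg}{\mathfrak g}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\maF}{\mathcal F}
\newcommand{\maT}{\mathcal T}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[An index formula on isotypical components]{Fredholm conditions and an index formula on isotypical components for compact Lie groups}
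\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a classical pseudodifferential operator $P$ on a closed manifold $M$ that commutes with a compact Lie group $G$. We give a topological formula for the index of the restriction of $P$ to an isotypical component, valid whenever this restriction is Fredholm. The action is arbitrary and $P$ need not be transversally elliptic. Each step of Kirwan's partial desingularization of $T^*_GM/G$ yields a rational function whose Taylor coefficients are orbifold Riemann--Roch numbers. The index is obtained by adding the values at $1$ of their polynomial parts. We also prove the exact Fredholm criterion, which corrects the one in the literature. As an application, we obtain a symbolic Fredholm criterion and an index formula for $G$-pseudodifferential operators, for every compact Lie group.
\end{abstract}

\maketitle
\tableofcontents

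\section{Introduction}

An invariant pseudodifferential operator can be Fredholm on one isotypical component without being elliptic, or even transversally elliptic. Baldare, C\^ome, Lesch, and Nistor \cite{BCLN} gave a symbolic criterion for this when the group is finite, and Baldare, C\^ome, and Nistor \cite{BCN} extended it to compact Lie groups. These papers do not compute the index, beyond identifying it with a boundary map in $K$-theory. We treat both questions for all compact Lie groups: {\em the restriction is Fredholm exactly when its symbol over the principal orbits is uniformly invertible, and its index is then given by characteristic numbers of finitely many orbifolds} (Theorem \ref{thm.main}).

\subsection{The setting and general notation}
A compact Lie group $G$, with Lie algebra $\mfg$, acts by isometries on a closed Riemannian manifold $M$. We take $M/G$ connected, since its components can be treated separately. We write $G_x$ for the isotropy group of $x$ and $M_0$ for the open dense union of the principal orbits. The covectors that annihilate the orbits form the set $T^*_GM$, and those of length one form $S^*_GM$.

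Let $E_0,E_1$ be equivariant Hermitian bundles and $P\in\psi^m(M;E_0,E_1)^G$ an invariant classical operator with principal symbol $\sigma_m(P)$. For $\alpha\in\widehat G$ and $s\in\RR$ we study its restriction to the $\alpha$-isotypical components,
\[
\pi_\alpha(P):H^s(M;E_0)_\alpha\to H^{s-m}(M;E_1)_\alpha .
\]

\subsection{The $\alpha$-principal symbol and uniform $\alpha$-ellipticity}
If $x\in M_0$, then $G_x$ fixes every $\xi\in (S^*_GM)_x$. The symbol therefore induces a map
\begin{equation}\label{eq.red}
\sigma_m(P)(\xi)\otimes1:(E_{0x}\otimes\alpha^*)^{G_x}\to(E_{1x}\otimes\alpha^*)^{G_x}.
\end{equation}

\begin{definition}
$P$ is {\em uniformly $\alpha$-elliptic} if the maps \eqref{eq.red}, for $\xi\in S^*_GM_0$, are invertible with uniformly bounded inverses.
\end{definition}

Fix a principal isotropy group $K$. By compactness, the condition says that $\sigma_m(P)\otimes 1$ is invertible on the $K$-fixed vectors at each point of
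\[
\Sigma_K:=\overline{\{\xi\in (S^*_GM)_x\mid G_x=K\}}\ \subset\ (S^*_GM)^K .
\]

\subsection{The orbifolds in the index formula}
Let $Z$ be a $G$-manifold whose orbits have constant dimension, so that $Q=Z/G$ is an orbifold. Let $\Gamma_z\subset G_z$ be the kernel of the slice representation at $z$, a subgroup of finite index. For an equivariant bundle $B$, the spaces $B_z^{\Gamma_z}$ form an orbifold bundle $B^\Gamma$ on $Q$. Its sections are the invariant sections of $B$.

Suppose that $Q$ is symplectic and that $a$ is a compactly supported $K$-theory class of orbifold bundles. We write $\Rch(Q,a)$ for the index of the product of $a$ with the Dolbeault symbol. By Kawasaki's theorem \cite{Ka}, this is the integral over the inertia orbifold of $\operatorname{ch}(a)$ against the orbifold Todd class.

The set $T^*_GM$ is the zero level of the moment map on $T^*M$. Kirwan's procedure \cite{Ki,MS} removes its isotropy groups of dimension $d$ by a symplectic blow-up, successively for $d=\dim G,\dots,0$. We recall it in Section \ref{sec.blowup}. Step $d$ provides:
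\begin{itemize}
\item a possibly empty $G$-manifold $Z_d$, on which all isotropy groups have dimension $d$, with symplectic quotient $Q_d=Z_d/G$;
\item its symplectic normal bundle $N_d$, viewed as a complex bundle;
\item an equivariant blow-down map $\beta_d:Z_d\to T^*_GM$.
\end{itemize}
These data do not depend on $P$ or $\alpha$.

\subsection{Statement of the main results}
Let $[H]_+$ denote the polynomial part of a rational function $H$, so that $H-[H]_+$ vanishes at infinity.

\begin{theorem}\label{thm.main}
Let $G$ be a compact Lie group, $P\in\psi^m(M;E_0,E_1)^G$, and $\alpha\in\widehat G$.
\begin{enumerate}
\item $\pi_\alpha(P)$ is Fredholm if and only if $P$ is uniformly $\alpha$-elliptic.
\item In that case, for all $d$ and $j\ge0$, the morphism
\[
\beta_d^*\sigma_m(P)\otimes1:(\beta_d^*E_0\otimes\alpha^*\otimes S^jN_d^*)^\Gamma\to(\beta_d^*E_1\otimes\alpha^*\otimes S^jN_d^*)^\Gamma
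\]
is invertible outside a compact subset of $Q_d$. Let $a_{d,j}$ be its $K$-theory class. The series $H_d(t):=\sum_{j\ge0}\Rch(Q_d,a_{d,j})\,t^j$ is a rational function, and
\begin{equation}\label{eq.main}
\ind\pi_\alpha(P)=\dim(\alpha)\sum_{d=0}^{\dim G}[H_d]_+(1).
\end{equation}
\end{enumerate}
\end{theorem}

Next, let $T_g$ be the action of $g\in G$ on sections. A {\em $G$-pseudodifferential operator} has the form
\[
D=P+\int_GP_gT_g\,dg ,
\]
where $P$ and the smooth family $P_g$ lie in $\psi^m(M;E_0,E_1)$ and need not be invariant. For an orbit $O\subset S^*_GM_0$, put
\[
\sigma_O(D):=\sigma_m(P)+\int_G\sigma_m(P_g)T_g\,dg\ :\ L^2(O;E_0)\to L^2(O;E_1).
\]

\begin{theorem}\label{thm.Gop}
The operator $D:H^s(M;E_0)\to H^{s-m}(M;E_1)$ is Fredholm if and only if both of the following hold:
\begin{enumerate}
\item the $\sigma_O(D)$ are invertible with uniformly bounded inverses;
\item $P$ is elliptic, or the principal orbits are finite.
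\end{enumerate}
The index of $D$ is then given by \eqref{eq.main} for an explicit invariant operator, plus $\ind P$ when the principal orbits are infinite.
\end{theorem}

Part (1) of Theorem \ref{thm.main} is a correction of the criterion of \cite{BCLN,BCN}, to which the idea is due. The arXiv versions of these papers, and \cite{Ba}, ask for invertibility on all of $(S^*_GM)^K$ instead of $\Sigma_K$. That condition is sufficient, but Example \ref{ex.counter} shows that it is not necessary. We therefore give an independent proof.

Part (2) is the main contribution. For transversally elliptic operators, the distributional index of Atiyah and Singer \cite{At} was computed by Berline and Vergne \cite{BV}. Formulas for its multiplicities were found by Br\"uning, Kamber, and Richardson \cite{BKR}, using eta invariants, by Vergne \cite{Ve}, using splines, and by Paradan and Vergne \cite{PV} for Dirac operators. These results do not cover the operators of Theorem \ref{thm.main}, as Example \ref{ex.sphere} illustrates.

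The closest antecedent of \eqref{eq.main} is the theorem of Meinrenken and Sjamaar \cite{MS} for prequantum line bundles on compact manifolds. There only the final desingularized quotient contributes, whereas here the centres of the blow-ups contribute too. See also \cite{DIR} for circle actions.

For $G$-pseudodifferential operators, Baldare, Savin, and Schrohe \cite{BSS} recently proved a local invertibility criterion for compact Lie groups, and a symbolic criterion for finite groups only. Sufficient conditions, and index formulas under those conditions, go back to Sternin \cite{St} and Savin \cite{Sa}, whose uniformization we use.

Our proof borrows several other techniques: the asymptotic description of the index \cite{Hi}, the localization estimates of Tian and Zhang \cite{TZ}, the deformation of Dirac operators to transversally elliptic symbols \cite{Br,Pa}, and the relative index principle \cite{GL}.

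\subsection{Contents of the paper}
Section \ref{sec.prelim} collects background material. Section \ref{sec.symbol} computes essential norms on invariant sections. In Section \ref{sec.local} we extend the index from $T^*M$ to a class of symplectic manifolds that is stable under blowing up. Section \ref{sec.blowup} determines the effect of one blow-up. The two theorems are proved in Section \ref{sec.appl}, which also contains the examples.

\section{Preliminaries}\label{sec.prelim}

\subsection{Reductions}
For a unitary $G$-module we have $\mathcal H_\alpha\simeq\alpha\otimes(\mathcal H\otimes\alpha^*)^G$. After tensoring the bundles with $\alpha^*$, we may thus take $\alpha$ trivial. This accounts for the factor $\dim\alpha$ in \eqref{eq.main}. Composing with powers of $1+\nabla^*\nabla$, we may take $m=s=0$.

The restriction of an invariant operator $A$ to invariant sections is denoted $A^G$. We put $E=E_0\oplus E_1$ and $\mathbf P=\left(\begin{smallmatrix}0&P^*\\P&0\end{smallmatrix}\right)$. Grading operators are always called $\gamma$. For families of operators, $\approx$ means that the difference tends to $0$ in norm.

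\subsection{Spectral flow}
Let $k$ be a compact self-adjoint operator on a graded Hilbert space, with $\gamma+k$ invertible. Let $\sfl(k)$ be the spectral flow of $\gamma+(1-t)k$, $0\le t\le1$. This integer is additive under direct sums and locally constant in $k$. It does not change if $k$ is replaced by $TkT^*$, where $T$ is an even isometry.

Fix $f\in C_c^\infty(\RR)$, supported in $[-\frac12,\frac12]$, such that
\[
|1+f|=1,\qquad f(-x)=\overline{f(x)},\qquad f(0)=-2 .
\]
If $A$ is odd and self-adjoint, then $\gamma+\gamma f(A)$ is a self-adjoint unitary. It equals $-\gamma$ on $\ker A$. On the sum of the eigenspaces of $A$ for $\pm\lambda\neq0$, both it and $\gamma$ have trace zero. Hence, if $A$ has no essential spectrum in $[-\frac12,\frac12]$,
\begin{equation}\label{eq.sf}
\sfl(\gamma f(A))=\ind A^+ .
\end{equation}

\subsection{Semiclassical operators}
We use a semiclassical quantization $\Op_h$, made equivariant and $*$-preserving by averaging \cite{Zw}. For symbols of order zero, as $h\to0$,
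\[
\Op_h(a)\Op_h(b)\approx\Op_h(ab),\qquad \limsup\|\Op_h(a)\|\le\sup\|a\| .
\]
The Lie derivatives $h\mathcal L_v$, $v\in\mfg$, kill invariant sections, and the common zero set of their symbols is $T^*_GM$. Consequently
\begin{equation}\label{eq.offX}
\Op_h(b)^G\approx0\quad\text{if $b\in C_c^\infty(T^*M;\End E)^G$ vanishes on $T^*_GM$.}
\end{equation}

\subsection{Hamiltonian $G$-manifolds}
Let $(Y,\omega)$ be a symplectic $G$-manifold. Let $L\to Y$ be an equivariant Hermitian line bundle with an invariant connection of curvature $-i\omega$. The moment map is defined by $\nabla_{v}=\mathcal L_v-i\langle\mu,v\rangle$ for $v\in\mfg$, and we put $X:=\mu^{-1}(0)$. We allow $L$ to be fractional, meaning that $L^p$ is only given for sufficiently divisible $p$. On $Y=T^*M$ we use the trivial bundle with connection $d-i\,\xi\,dx$, so that $X=T^*_GM$.

Let $Z\subset X$ be an invariant submanifold whose orbits have constant dimension. Assume that the kernel of $\omega|_Z$ is the bundle $\mfm$ of tangent spaces to the orbits. Identify $\mfm_z$ with $\mfg_z^\perp\subset\mfg$, and put
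\[
V:=TZ/\mfm,\qquad N:=(TZ)^\omega/\mfm .
\]
Give $N$ an invariant compatible Hermitian structure. Choose an invariant projection $\theta:TZ\to\mfm$. Choose invariant metric connections on $\mfm^*$ and $N$, unitary on $N$, for which $\mfg_z^\perp$ acts horizontally over $z$.

The equivariant constant rank embedding theorem \cite[Section 2]{SL}, \cite{MS} gives the following. The isomorphism lifts to $L$ by radial parallel transport.

\begin{lemma}\label{lem.model}
Near any compact invariant subset of $Z$, the pair $(Y,L)$ is equivariantly isomorphic to a neighbourhood of the zero section in $\mfm^*\oplus N$. Here, with coordinates $(z,\nu,w)$, the line bundle is the pull-back of $L|_Z$, and its connection is shifted by $-i\big(\langle\nu,\theta\rangle+\frac12\omega(w,\nabla w)\big)$. In this model
\begin{equation}\label{eq.mu}
\mu(z,\nu,w)=\nu+\mu_z(w)\in\mfm_z^*\oplus\mfg_z^*,
\end{equation}
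where $\mu_z$ is the quadratic moment map of $G_z$ on $N_z$.
\end{lemma}

For an orbit $Z=Gx$, the fibre $N_x$ is the {\em symplectic slice} $W_x$, and the model is $G\times_{G_x}(\mfm_x^*\times W_x)$. Given an invariant compatible almost complex structure $J$, one can arrange that $\mfm_x\oplus\mfm_x^*\oplus W_x$ is the orthogonal decomposition $\mfm_x\oplus J\mfm_x\oplus W_x$ of $T_xY$.

We call $y\in X$ {\em regular} if $G_y$ acts trivially on $W_y$. The regular points form an open subset of $X$, over which the spaces $E_y^{G_y}$ form a vector bundle. At a point $y=(z,0,w)\in X$ of the model,
\begin{equation}\label{eq.slice}
W_y\simeq V_z\oplus(\mfg_z^{\CC}w)^\perp ,
\end{equation}
with the orthogonal complement taken in $N_z$. Thus scaling $w$ by a positive number preserves $X$, the isotropy group, and regularity.

\section{The principal symbol}\label{sec.symbol}

\subsection{The essential norm}
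For an invariant symbol $a$ of order zero, let $\|a\|_{\red}$ be the supremum of the norms of $a(\xi)$ on $E_x^{G_x}$, over $x\in M_0$ and $\xi\in(S^*_GM)_x$.

\begin{proposition}\label{prop.ess}
If $A\in\psi^0(M;E)^G$ has principal symbol $a$, then the essential norm of $A^G$ is $\|a\|_{\red}$.
\end{proposition}

\begin{proof}
Let $x\in M_0$, $\xi\in(S^*_GM)_x$, and $e\in E_x^{G_x}$. The tube around $Gx$ is a product $G/G_x\times V$. So there are an invariant function $\phi$ with $d\phi(x)=\xi$ and an invariant section $u$, supported near $Gx$, with $u(x)=e$. As $t\to\infty$, the sections $e^{it\phi}u$ tend weakly to $0$, and $\|Ae^{it\phi}u\|\to\|a(d\phi)u\|$. Shrinking the support of $u$ gives the lower bound.

For the upper bound, let $x\in M$ be arbitrary, with isotropy group $H$ and slice $V$. Use the coordinates $(y,z)\mapsto[\exp y,z]$, where $y\in\mfg_x^\perp$ and $z\in V$, with dual variables $(\zeta,\eta)$. Trivialize $E$ using the action. Invariant sections on the tube are then independent of $y$, and they are $H$-equivariant functions of $z$.

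We claim that the Fourier multiplier $a(x;0,D_z)$ has norm at most $\|a\|_{\red}$ on $L^2(V;E_x)^H$. For $u$ in this space, $\widehat u(\eta)\in E_x^{H_\eta}$ almost everywhere. For almost every $\eta\in V^*\simeq V$, the point $t\eta$ is principal for small $t>0$, with isotropy group $H_\eta$. The covector $(0,\eta)$ at this point is transversal. Letting $t\to0$ bounds $a(x;0,\eta)$ on $E_x^{H_\eta}$, which proves the claim.

Let $u_k$ be a weakly null sequence of invariant sections supported in the tube of radius $r$. Let $\psi(y)$ be a bump function supported in $|y|<r$, of $L^2$-norm one. By pseudolocality, $\psi Au_k=A(\psi u_k)+o(1)$ on the tube. Freezing the symbol at $x$ costs $O(r)\|\psi u_k\|+o(1)$. Moreover,
\[
a(x;D_y,D_z)(\psi u_k)-\psi\,a(x;0,D_z)u_k\to0,
\]
because $\widehat\psi(\zeta)\big(a(x;\zeta,\eta)-a(x;0,\eta)\big)\to0$ in $L^2(d\zeta)$ as $\eta\to\infty$. The norm of an invariant section on the tube is a fixed multiple of its norm on the slice, up to a factor $1+O(r)$. Hence
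\[
\|Au_k\|\le(\|a\|_{\red}+O(r))\|u_k\|+o(1).
\]
Finally, take an invariant partition $\sum\chi_i^2=1$ subordinate to small tubes, and use that $A^*A-\sum\chi_iA^*A\chi_i$ is compact.
\end{proof}

\begin{corollary}\label{cor.Fred}
$P^G$ is Fredholm if and only if the maps \eqref{eq.red} have uniformly bounded inverses. The supremum of the norms of these inverses is the essential norm of a parametrix of $P^G$.
\end{corollary}

\begin{proof}
Consider the $C^*$-algebra generated by the operators $A^G$ modulo compact operators. By Proposition \ref{prop.ess}, it embeds unitally in the algebra of bounded families of endomorphisms of the spaces $E_x^{G_x}$, indexed by $\xi\in S^*_GM_0$. Such an embedding preserves spectra. Apply this to $\mathbf P$.
\end{proof}

\subsection{A semiclassical expression for the index}\label{ssec.sc}
Suppose that $P^G$ is Fredholm, and let $\sigma_0$ be the principal symbol of $\mathbf P$. Multiplying $P$ by a constant, we arrange that $\sigma_0(\xi)^2\ge1$ on $E_x^{G_x}$ for $\xi\in S^*_GM_0$. Let $\sigma$ be $\sigma_0$ multiplied by a smooth function of $|\xi|$ that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. Let $\chi=\chi(|\xi|)$ be a compactly supported cut-off function, equal to $1$ near $\{|\xi|\le1\}$.

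\begin{proposition}\label{prop.sc}
The following hold for small $h$.
\begin{enumerate}
\item $\ind P^G=\sfl\big(\Op_h(\chi^2\gamma f(\sigma))^G\big)$.
\item Let $k\in C_c^\infty(T^*M;\End E)^G$ be self-adjoint, with $(\gamma+k)^2=1$ on $T^*_GM$. Let $[k]\in K_G(T^*_GM)$ be the positive eigenbundle of $\gamma$ minus that of $\gamma+k$. Then $\sfl(\Op_h(k)^G)$ is the invariant part of the transversally elliptic index \cite{At} of $[k]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The operator $P_h=\Op_h(\sigma)$ is a compact perturbation of $\mathbf P$. By Corollary \ref{cor.Fred}, $P_h^G$ has no essential spectrum in $(-1,1)$. So \eqref{eq.sf} gives $\ind P^G=\sfl(\gamma f(P_h)^G)$.

Polynomial approximation gives $f(P_h)\approx\Op_h(f(\sigma))$. Let $B$ be a fixed invariant operator with principal symbol $f(\sigma_0)$, and let $\Delta=\nabla^*\nabla$. Then
\[
\Op_h\big((1-\chi^2)f(\sigma)\big)\approx B\,(1-\chi^2)(h\sqrt\Delta).
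\]
The operator $B^G$ is compact by Proposition \ref{prop.ess}. The last factor is self-adjoint and tends strongly to $0$. Hence the product tends to $0$ in norm on invariant sections.

(2) By \eqref{eq.offX}, the integer $\sfl(\Op_h(k)^G)$ depends only on $k|_{T^*_GM}$, for small $h$. It is additive and homotopy invariant, so it defines a homomorphism on $K_G(T^*_GM)$. Every class in this group is that of a homogeneous transversally elliptic symbol \cite{At}. For such a symbol, $[\chi^2\gamma f(\sigma)]=[\sigma]$, and (1) applies.
\end{proof}

\section{The localized index}\label{sec.local}

Let $(Y,L)$ be as in Section \ref{sec.prelim}. Let $E\to Y$ be a graded equivariant Hermitian bundle, and $\sigma$ an odd, self-adjoint, invariant endomorphism of $E$.

\begin{definition}
The pair $(Y,\sigma)$ is {\em admissible with support $C$}, where $C\subset X$ is compact and invariant, if
\begin{enumerate}
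\item[(A1)] the regular points are dense in $X$, and
\item[(A2)] $|\sigma(y)e|\ge|e|$ for all regular $y\in X\smallsetminus C$ and all $e\in E_y^{G_y}$.
\end{enumerate}
\end{definition}

By continuity, it suffices to check (A2) on a dense set of regular points. The points of $T^*_GM_0$ are regular. They are dense in $T^*_GM$, as the covectors $\eta$ at $t\eta$ used in Proposition \ref{prop.ess} show. So the pair $(T^*M,\sigma)$ of Subsection \ref{ssec.sc} is admissible, with support $T^*_GM\cap\{|\xi|\le1\}$.

We freely replace $Y$ by a relatively compact neighbourhood of $C$. From now on $p$ tends to infinity through the multiples of an integer $q$, which will be enlarged finitely many times. In particular, we assume that $G_x$ acts trivially on $L^p_x$ for $x\in X$. This is possible because $\mfg_x$ acts trivially and only finitely many orbit types occur.

\subsection{Confined families}
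Fix an invariant compatible almost complex structure $J$, and let $2n=\dim Y$. Let $D_p$ be the Spin$^c$ Dirac operator on $\Lambda^{0,\bullet}\otimes L^p\otimes E$, with the total grading. Let $\sigma$ act so as to anticommute with the Clifford multiplication $c$, and put
\[
A_p:=p^{-1/4}D_p+\sigma .
\]

More generally, consider families $A=hD+\sigma$, where $D$ is defined using any invariant Hermitian connection on $L^p$, and $h\to0$ as $p\to\infty$. We make $A$ self-adjoint by taking its minimal closure on even sections and the adjoint of this closure on odd sections. For $\chi\in C_c^\infty(Y)$ and $g\in C_0(\RR)$, the operator $\chi g(A)$ is compact, by Rellich's lemma.

Suppose that two families $A$ and $A'$, possibly on different manifolds, agree near the support of $\chi$ up to a term of norm $o(1)$. Then $A'\chi-\chi A\approx0$. The resolvent identity and the Stone--Weierstrass theorem give
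\begin{equation}\label{eq.local}
\chi g(A)\approx g(A')\chi\qquad(g\in C_0(\RR)).
\end{equation}

We say that $A$ is {\em confined} to a compact invariant set $C\subset Y$ if each orbit outside $C$ has a neighbourhood with the following property. For large $p$, all invariant sections $u$ supported in it satisfy $\|Au\|\ge\frac34\|u\|$.

\begin{lemma}\label{lem.conf}
Let $A$ be confined to $C$. Let $\chi\in C_c^\infty(Y)^G$ be real and equal to $1$ near $C$, and put $k:=(\chi\gamma f(A)\chi)^G$. Then $(\gamma+k)^2\approx1$. For large $p$, the integer $\sfl(k)$ depends only on the germ of $A$ along $C$. It is constant along norm resolvent continuous homotopies that are uniformly confined to $C$ and along which $h\to0$ uniformly.
\end{lemma}

\begin{proof}
Let $\psi$ be an invariant cut-off function supported in one of the above neighbourhoods. Choose $g\in C_c(\RR)$ with $|g|\le\frac12$ and $g(x)=x$ on $[-\frac12,\frac12]$. By \eqref{eq.local},
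\[
A\psi f(A)\approx\psi g(A)f(A)\approx g(A)\psi f(A).
\]
For invariant $u$ this yields $\frac34\|\psi f(A)u\|\le\frac12\|\psi f(A)u\|+o(1)\|u\|$. Hence $(\psi f(A))^G\approx0$. By a partition of unity, the same holds for every $\psi\in C_c^\infty(Y\smallsetminus C)^G$.

So $k$ is independent of $\chi$ up to $\approx$. Since $f+\bar f+|f|^2=0$, we also get
\[
(\gamma+k)^2\approx1+\big((\chi^4-\chi^2)|f|^2(A)\big)^G\approx1 .
\]
The other assertions follow from \eqref{eq.local} and the local constancy of $\sfl$.
\end{proof}

\subsection{Local calculations}
We now show that (A2) suffices for confinement, although $\sigma$ need not be invertible anywhere.

\begin{lemma}\label{lem.cov}
Let $(Y,\sigma)$ be admissible and $x\in X\smallsetminus C$. Let $E'_x$ be the sum of the eigenspaces of $\sigma(x)^2$ with eigenvalue less than $1$. Then every $G_x$-equivariant holomorphic map $W_x\to E'_x$ is zero.
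\end{lemma}

\begin{proof}
Put $H=G_x$, and work in the model at $Gx$. Choose a regular point $y=(x,0,w)$ so close to $x$ that $|\sigma(y)e|<|e|$ for all non-zero $e\in E'_x$. By (A2), the group $H_w$ fixes no non-zero vector of $E'_x$. An equivariant holomorphic map therefore vanishes on $W_x^{H_w}$, and hence on $H^\CC\cdot W_x^{H_w}$. By \eqref{eq.slice}, regularity means that $W_x=\mfg_x^\CC w+W_x^{H_w}$. So $H^\CC\cdot W_x^{H_w}$ contains a neighbourhood of $w$.
\end{proof}

\begin{proposition}\label{prop.conf}
If $(Y,\sigma)$ is admissible with support $C$, then $A_p$ is confined to $C$. The confinement is uniform along continuous paths of such $\sigma$.
\end{proposition}

\begin{proof}
For $u$ supported in a fixed compact set we have
\begin{align}
\|A_pu\|^2&=p^{-1/2}\|D_pu\|^2+\|\sigma u\|^2+O(p^{-1/4})\|u\|^2,\label{eq.A2}\\
\|D_pu\|^2&=\|\nabla u\|^2+p\langle(2\deg-n)u,u\rangle+O(1)\|u\|^2.\label{eq.Lich}
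\end{align}
The second line is the Lichnerowicz formula \cite{MM}, with $\deg$ the degree of forms. If $u$ is invariant, then
\begin{equation}\label{eq.Kos}
\nabla_vu=-ip\langle\mu,v\rangle u+O(|u|)\qquad(v\in\mfg).
\end{equation}
Near an orbit outside $X$ this gives $\|\nabla u\|\ge c_0p\|u\|$ with $c_0>0$, and the required bound follows.

Now let $x\in X\smallsetminus C$ and $H=G_x$. Use the model at $Gx$ adapted to $J$. Extend the orthogonal splitting $E_x=E'_x\oplus E''_x$ invariantly over a small tube, and write $u=u'+u''$. The restriction of $u'$ to the slice is an $H$-equivariant function $\mfm_x^*\times W_x\to\Lambda_x^{0,\bullet}\otimes E'_x$. On the slice, consider
\[
\mathcal O:=-\partial_\nu^2+p^2|\nu|^2+\nabla_W^*\nabla_W,\qquad \nabla_W=d-\tfrac{ip}2\,\omega(w,dw).
\]
Its eigenvalues are $pn$, $pn+2p$, and so on. Its lowest eigenfunctions are
\[
e^{-p|\nu|^2/2-p|w|^2/4}\phi(w),\qquad\phi\text{ holomorphic}.
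\]
By Lemma \ref{lem.cov}, none of them is $H$-equivariant with values in $\Lambda^{0,0}\otimes E'_x$. Thus $\mathcal O+2p\deg\ge pn+2p$ on the functions that we consider.

Fix $\eta>0$. On a small enough tube, the metric and volume density are arbitrarily close to their values at $x$. Equations \eqref{eq.mu} and \eqref{eq.Kos} then give
\[
\|\nabla u'\|^2\ge(1-\eta)\langle\mathcal Ou',u'\rangle-O(1)\|u'\|^2 .
\]
For small $\eta$ and large $p$, Equation \eqref{eq.Lich} yields $\|D_pu'\|^2\ge p\|u'\|^2$.

We also have $\|D_pu'\|\le\|D_pu\|+O(1)\|u\|$ and $\|\sigma u\|\ge\|u''\|-\eta\|u\|$. Inserting these bounds in \eqref{eq.A2} gives $\|A_pu\|\ge\frac9{10}\|u\|$. This leaves room for small changes of $\sigma$, so uniformity follows by compactness.
\end{proof}

We define the {\em localized index} $I_p(Y,\sigma)$ to be the integer $\sfl(k)$ of Lemma \ref{lem.conf}, for $A=A_p$. It is zero if $C$ is empty. All identities involving $I_p$ are meant for large $p$.

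\subsection{The cotangent bundle}
We use the following result \cite{DLM}, \cite[Chapter 8]{MM}. On a compact $Y$, the non-zero spectrum of $D_p^2$ lies in $[c_0p,\infty)$ for some $c_0>0$ and large $p$. For every $l$, the projection $\Pi_p$ onto $\ker D_p$ has Schwartz kernel
\begin{equation}\label{eq.Berg}
\Big(\frac p{2\pi}\Big)^ne^{-p\dist(y,y')^2/4}\,\tau_{y,y'}+O\big(p^{n-1/2}(1+\sqrt p\,\dist(y,y'))^{-l}\big).
\end{equation}
Here $\tau_{y,y'}$ is the projection onto $\Lambda^{0,0}$ followed by parallel transport in $L^p\otimes E$ along the short geodesic.

\begin{proposition}\label{prop.cot}
Give $T^*M$ the Sasaki metric, and let $\sigma$ be as in Subsection \ref{ssec.sc}. Then $I_p(T^*M,\sigma)=\ind P^G$.
\end{proposition}

\begin{proof}
Put $h=1/p$. Let $\kappa$ be a cut-off function near $0$. Define the equivariant FBI transform $\maT:L^2(M;E)\to L^2(T^*M;\Lambda^{0,0}\otimes E)$ by
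\[
\maT u(x,\xi)=(2\pi h)^{-n/2}(\pi h)^{-n/4}\int_{T_xM}e^{-i\langle\xi,v\rangle/h-|v|^2/2h}\kappa(|v|)\,u(\exp_xv)\,dv ,
\]
where the values of $u$ are transported to $x$. Plancherel's formula in $\xi$ gives $\maT^*\maT\approx1$. For compactly supported $b$ one has $\maT^*b\maT\approx\Op_h(b)$, see \cite{WZ,Zw}. Expanding $B^*B$ for $B=b\maT-\maT\Op_h(b)$ then gives $b\maT\approx\maT\Op_h(b)$.

On compact subsets of $T^*M$, the kernel of $\maT\maT^*$ has the form \eqref{eq.Berg}. Indeed, in the flat case the Gaussian integral equals
\[
(2\pi h)^{-n}e^{-(|x-x'|^2+|\xi-\xi'|^2)/4h}\,e^{i\langle\xi+\xi',x-x'\rangle/2h}.
\]
In normal coordinates at $x$, the exponents in the curved case differ from the flat ones by cubic terms divided by $h$. After rescaling by $\sqrt h$, these contribute the stated error. Decay in $\xi-\xi'$ follows by integration by parts.

A small Darboux ball in $T^*M$ embeds, together with $L$, in $\CC P^n$. Extend $J$, $E$, and $\sigma$ arbitrarily to $\CC P^n$. There, \eqref{eq.Berg} and Schur's test give $[\Pi_p,\sigma]\approx0$. On the orthogonal complement of $\ker D_p$ we have $|p^{-1/4}D_p|\to\infty$. Therefore $f(A_p)\approx\Pi_pf(\sigma)$.

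We transfer this back to $T^*M$ by \eqref{eq.local} and a finite partition of unity, and compare kernels by Schur's test. The result is
\[
\chi f(A_p)\chi\approx\chi\,\maT\maT^*f(\sigma)\chi\approx\maT\Op_h(\chi^2f(\sigma))\maT^* .
\]
Replace $\maT$ by the isometry in its polar decomposition, restrict to invariant sections, and apply Proposition \ref{prop.sc}(1).
\end{proof}

\section{Blowing up}\label{sec.blowup}

\subsection{One step of the desingularization}
Let $(Y,\sigma)$ be admissible with support $C$. Assume that the isotropy groups on $X$ have dimension at most $d$, and let $Z\subset X$ be the set where the dimension is $d$. In the model at an orbit with isotropy group $H$ of dimension $d$, we have $Z=G\times_HW^{H^0}$, where $H^0$ is the identity component. So $Z$ is a closed submanifold to which Lemma \ref{lem.model} applies, and $Q:=Z/G$ is a symplectic orbifold. Also,
\[
W_z=V_z\oplus N_z,\qquad N_z^{G_z^0}=0 .
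\]
The rank of $N$ may vary between components and may be zero. Put $\rho:=|w|^2/2$, the Hamiltonian of the rotation in the fibres of $N$.

Choose a relatively compact invariant neighbourhood $Z'$ of $C\cap Z$ in $Z$. Choose a small $\delta>0$ and a small rational $\epsilon>0$ such that the tube
\[
\{z\in\overline{Z'},\ |\nu|\le\delta,\ \rho\le4\epsilon\}
\]
lies in the model. We also require that $C$ avoid its lateral boundary, where $z\in\partial Z'$ or $|\nu|=\delta$. Delete this lateral boundary and $Z\smallsetminus Z'$ from $Y$, and rename $Z'$ as $Z$. The parts $\{\rho\le a\}$ of the tube, for $a<4\epsilon$, are now closed in $Y$. The part of $C$ in the tube lies over a compact invariant set $C_Z\subset Z$.

Let $\phi(\rho)\in[0,1]$ be smooth, equal to $0$ for $\rho\le2\epsilon$ and to $1$ for $\rho\ge3\epsilon$. Define $r_t:Y\to Y$, for $0\le t\le 1$, by multiplying $(\nu,w)$ by $1-t+t\phi(\rho)$. By \eqref{eq.slice} and continuity, the pairs $(Y,r_t^*\sigma)$ are admissible, with support
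\[
C\cup\big(X\cap\{z\in C_Z,\ \rho\le3\epsilon\}\big).
\]
Hence $I_p(Y,\sigma)=I_p(Y,r_1^*\sigma)$. On $\{\rho\le2\epsilon\}$, the endomorphism $r_1^*\sigma$ is pulled back from $Z$.

The {\em blow-up} $\widetilde Y$ is the symplectic cut \cite{Le,MS} obtained by removing $\{\rho<\epsilon\}$ and collapsing the circle orbits in $\{\rho=\epsilon\}$. Where $N=0$, this simply removes the tube. The moment map descends to $\widetilde Y$, and so does $L^p$ when $p\epsilon$ is an integer. The map $r_1$ induces $\beta:\widetilde Y\to Y$, which sends the new zero level $\widetilde X$ into $X$. The part of $\widetilde X$ where $\rho>\epsilon$ is dense in $\widetilde X$ and is an open subset of $X$. Hence $(\widetilde Y,\beta^*\sigma)$ is admissible.

All isotropy groups on $\widetilde X$ have dimension less than $d$. This is clear away from the exceptional divisor. Suppose that $G_z^0$ preserves a line $\CC w$, where $w\ne0$ and $\mu_z(w)=0$. Then $G_z^0$ fixes $w$, which contradicts $N_z^{G_z^0}=0$.

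We start from $T^*M$, with $C=T^*_GM\cap\{|\xi|\le1\}$, and perform this step for $d=\dim G,\dots,0$. This defines the data $Z_d$, $N_d$, and $Q_d$ of the Introduction. The map $\beta_d$ is the composite of the preceding maps $\beta$, restricted to $Z_d$. None of the choices involves $\sigma$. After the last step the zero level is empty.

\subsection{The symbol along the centre}
For $z\in Z$, let $F_z\subset E_z$ be spanned by the values of the $\Gamma_z$-equivariant holomorphic polynomials $N_z\to E_z$. It is a sum of $\Gamma_z$-isotypical components. In an equivariant trivialization over a slice, $\Gamma_z$ and $F_z$ are constant. So $F$ is a smooth, invariant, graded subbundle of $E|_Z$. It is preserved by $\sigma$, and $(F^\perp\otimes S^jN^*)^\Gamma=0$ for all $j$.

\begin{lemma}\label{lem.F}
\begin{enumerate}
\item If $z\in Z\smallsetminus C$, then $\sigma(z)^2\ge1$ on $F_z$.
\item If $y=(z,0,w)\in X$ is regular, then $E_z^{G_y}\subset F_z$.
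\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there is a non-zero $\Gamma_z$-equivariant polynomial $\phi:N_z\to E'_z$, with $E'_z$ as in Lemma \ref{lem.cov}. The finite group $G_z/\Gamma_z$ acts faithfully on $V_z$, so some $v_0\in V_z$ has a free orbit. Choose a polynomial $\psi$ on $V_z$ that is $1$ at $v_0$ and $0$ on the rest of this orbit. The polynomial
\[
(v,w)\mapsto\sum_{g\in G_z/\Gamma_z}\psi(g^{-1}v)\,g\,\phi(g^{-1}w)
\]
on $W_z$ is $G_z$-equivariant and equals $\phi(w)$ at $v=v_0$. This contradicts Lemma \ref{lem.cov}.

(2) By \eqref{eq.slice}, $G_y$ is the stabilizer of $w$ in $\Gamma_z$. Since $\mu_z(w)=0$, the Kempf--Ness theorem \cite{KN} says that the orbit $\Gamma_z^\CC w$ is closed, with stabilizer $G_y^\CC$. For $e\in E_z^{G_y}$, the map $gw\mapsto ge$ is therefore regular on this orbit. Extend it to a polynomial on $N_z$ and average over $\Gamma_z$.
\end{proof}

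By (1), the morphism induced by $\sigma$ from $(E_0\otimes S^jN^*)^\Gamma$ to $(E_1\otimes S^jN^*)^\Gamma$ has compact support in $Q$. Let $a_j$ be its class.

\begin{lemma}\label{lem.rat}
There are integers $b\ge1$ and $l\ge0$ such that, for every orbifold bundle $B$ on $Q$, the series $(1-t^b)^l\sum_j\Rch(Q,B\otimes a_j)t^j$ is a polynomial.
\end{lemma}

\begin{proof}
The graded module $(E_z\otimes S^\bullet N_z^*)^{\Gamma_z}$ is finitely generated over $(S^\bullet N_z^*)^{G_z}$, by Hilbert's theorem. It is therefore finitely generated over the algebra generated by finitely many invariants of one positive degree. The Koszul complex of these invariants has finite dimensional homology, so it is exact in large degrees.

Cover $C_Z$ by finitely many tubes. On each, extend the invariants constantly along the slice, raise them to a common degree $b$, and multiply by an invariant cut-off function. This gives invariant sections $\phi_1,\dots,\phi_l$ of $S^bN^*$. At each point near $C_Z$, their Koszul complex is an iterated mapping cone built on one of the finitely many complexes above. So it is exact in all degrees $j\ge j_0$, with $j_0$ independent of the point. Its differentials commute with $\sigma$. Hence $\sum_{i}(-1)^i\binom li a_{j-ib}=0$ in $K$-theory, for large $j$.
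\end{proof}

\subsection{The change of the localized index}

\begin{proposition}\label{prop.step}
For a suitable almost complex structure on $\widetilde Y$,
\[
I_p(Y,\sigma)=I_p(\widetilde Y,\beta^*\sigma)+\sum_{0\le j<p\epsilon}\Rch(Q,L^p\otimes a_j).
\]
\end{proposition}

\begin{proof}
Let $Y'$ be the symplectic cut of the tube to $\{\rho\le3\epsilon\}$, and let $\widetilde Y'$ be its cut to $\{\epsilon\le\rho\le3\epsilon\}$. Both fibre over $Z$. The fibre is the product of a ball in $\mfm_z^*$ with a compact complex manifold $\Phi$. For $Y'$ this is $\mathbb P(N_z\oplus\CC)$, and for $\widetilde Y'$ it is the blow-up of that space at the origin. On both we use the pull-back of $\sigma|_Z$, still written $\sigma$. Both pairs are admissible, for the same reasons as above.

\smallskip
{\em Step 1: cutting and pasting.} The manifolds $Y\sqcup\widetilde Y'$ and $\widetilde Y\sqcup Y'$ consist of the same two inner pieces and the same two outer pieces. They are glued in the two possible ways along a band around $\rho=\frac32\epsilon$. Extend $J$ from $Y$ to the other three manifolds so that it agrees on common pieces. Choose the connections on $E$ and the cut-off functions $\chi$ in the same way.

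Define an even invariant unitary $U$ between the two spaces of sections as follows. On each piece, away from the band, it is $\pm1$ times the natural identification. On the two copies of the band it is a rotation matrix, whose angle is a function of $\rho$ going from $0$ to $\pi/2$. Then $U$ intertwines the cut-off functions, and it intertwines the operators $A_p$ up to $O(p^{-1/4})$ on compact sets. The argument for \eqref{eq.local} shows that $U$ intertwines the operators $k$ up to $o(1)$. Therefore
\begin{equation}\label{eq.cut}
I_p(Y,\sigma)-I_p(\widetilde Y,\beta^*\sigma)=I_p(Y',\sigma)-I_p(\widetilde Y',\sigma).
\end{equation}

\smallskip
{\em Step 2: removing $F^\perp$.} On $Y'$ and $\widetilde Y'$ we have $E=F\oplus F^\perp$. Changing the connection on $E$ alters $A_p$ by $o(1)$, so we may assume that it preserves this splitting. By Lemma \ref{lem.F}(2), the summand $F^\perp$ is admissible with empty support, and so it contributes $0$. We may thus replace $E$ by $F$. Then $\sigma^2\ge1$ over $Z\smallsetminus C_Z$, by Lemma \ref{lem.F}(1).

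\smallskip
{\em Step 3: deformation to a transversally elliptic symbol.} We treat $Y'$; the argument for $\widetilde Y'$ is the same. Put $C':=\{z\in C_Z,\ |\nu|\le\delta/2\}$, and restrict to a relatively compact neighbourhood of $C'$. For a large constant $R$, put $\vartheta:=R\langle\nu,\theta\rangle$ and
\[
A_{p,t}:=(p^{1/4}+t)^{-1}\big(D_p-it\,c(\vartheta)\big)+\sigma,\qquad t\ge0 .
\]
Thus $A_{p,0}=A_p$, and the connection on $L^p$ has been shifted by $-it\vartheta$.

This family is confined to $C'$, uniformly in $t$. Over $Z\smallsetminus C_Z$, this follows from $\sigma^2\ge1$ and the analogue of \eqref{eq.A2}. Where $|\nu|>\delta/2$, Equations \eqref{eq.mu} and \eqref{eq.Kos} give, for the shifted connection,
\[
\|\nabla u\|\ge c_0(p+tR)\,\delta\,\|u\| ,
\]
with $c_0>0$ independent of $R$. The curvature term in the Lichnerowicz formula is only $O(p+t)$. Since $(p+tR)/(p^{1/4}+t)\ge R$ for large $p$, the required bound holds once $R$ is large.

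By Lemma \ref{lem.conf}, we may compute $I_p(Y',\sigma)$ by fixing a large $p$ and letting $t\to\infty$. With $h=(p^{1/4}+t)^{-1}$, the operator $A_{p,t}$ is then semiclassical, with principal symbol
\[
s(y,\zeta)=i\,c(\zeta-\vartheta)+\sigma,\qquad s^2=|\zeta-\vartheta|^2+\sigma^2 .
\]
The symbol calculus gives $\chi(A_{p,t}\pm i)^{-1}\approx\Op_h(\chi(s\pm i)^{-1})$. Hence $\chi f(A_{p,t})\chi\approx\Op_h(\chi^2f(s))$. For large $R$, we have $s^2\ge1$ on $T^*_GY'$ over the complement of $C'$. Embed a neighbourhood of the support of $\chi$ in a closed $G$-manifold, by doubling, and apply Proposition \ref{prop.sc}(2). It follows that $I_p(Y',\sigma)$ is the invariant part of the index of the transversally elliptic symbol $s$.

\smallskip
{\em Step 4: integration along the fibres.} The projection $\theta$ and the connections split
\[
TY'=V\oplus(\mfm\oplus\mfm^*)\oplus T\Phi .
\]
The form $\omega$ differs from the direct sum of the symplectic forms of these three summands by a horizontal form of size $O(\delta+\epsilon)$. For small $\delta$ and $\epsilon$, the direct sum complex structure therefore tames $\omega$, and so it is homotopic to $J$.

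The $\mfm$-component of $\zeta$ vanishes on $T^*_GY'$, because $\mfg_z^\perp$ acts horizontally. Hence $s$ is homotopic to the product of three symbols:
\begin{itemize}
\item the Dolbeault symbol of $V$ times $\sigma$, which is transversally elliptic on $Z$;
\item the Bott symbol along $\mfm^*$;
\item the Dolbeault symbol along $\Phi$, twisted by $L^p$.
\end{itemize}
The second is the symbol of the harmonic oscillator. Its index is the trivial line, spanned by a Gaussian in degree zero.

The index of the third is the space of holomorphic sections, since an ample bundle on a toric manifold has no higher cohomology. This space is $L^p_z\otimes\bigoplus_j S^jN_z^*$. The sum runs over $0\le j\le3p\epsilon$ for $Y'$, and over $p\epsilon\le j\le3p\epsilon$ for $\widetilde Y'$.

By the multiplicativity and free action properties of the index \cite[Lecture 3]{At}, applied to the frame bundle of $\mfm^*\oplus N$, the index of $s$ is that of the first symbol twisted by this bundle. On invariant sections, a transversally elliptic operator on $Z$ acts as an elliptic operator on $Q$. So the invariant part of the index is $\sum_j\Rch(Q,L^p\otimes a_j)$, with $j$ in the respective range. Substituting in \eqref{eq.cut} completes the proof.
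\end{proof}

\section{Applications and extensions}\label{sec.appl}

\subsection{The index formula}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Part (1) is Corollary \ref{cor.Fred}. The classes $a_{d,j}$ have compact support by Lemma \ref{lem.F}(1), and $H_d$ is rational by Lemma \ref{lem.rat}.

Let $\epsilon_d$ be the size of the blow-up at step $d$, and let $L_d$ be the prequantum bundle on $Z_d$. Apply Proposition \ref{prop.cot}, and then Proposition \ref{prop.step} for $d=\dim G,\dots,0$. The final zero level is empty, so
\begin{equation}\label{eq.p}
\ind P^G=\sum_d\ \sum_{0\le j<p\epsilon_d}\Rch(Q_d,L_d^p\otimes a_{d,j})
\end{equation}
for $p=qk$ and all large integers $k$. It remains to eliminate $p$.

The isotropy groups act trivially on $L_d^q$. Its Chern character on the inertia orbifold is thus the exponential of a class of degree two. By Kawasaki's formula,
\[
\Rch(Q_d,L_d^{qk}\otimes a_{d,j})=\sum_{i=0}^{\dim M}\binom ki\Rch\big(Q_d,(L_d^q-1)^i\otimes a_{d,j}\big).
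\]
Let $H_{d,i}(t)$ be the generating series, in $j$, of the last Riemann--Roch numbers. Thus $H_{d,0}=H_d$.

By Lemma \ref{lem.rat}, $H_{d,i}-[H_{d,i}]_+$ is a linear combination of fractions $t^a(1-t^b)^{-l}$, with $0\le a<b$ and $l\ge1$. The first $bx$ Taylor coefficients of such a fraction add up to $\binom{x+l-1}{l}$. This is a polynomial in $x$ that vanishes at $x=0$.

We may take $q$ so divisible that $b$ divides each $q\epsilon_d$. For large $k$, the sum of the first $qk\epsilon_d$ coefficients of $H_{d,i}$ is then a polynomial in $k$, with constant term $[H_{d,i}]_+(1)$. So the right side of \eqref{eq.p} agrees for large $k$ with a polynomial in $k$. That polynomial is constant, because the left side is. At $k=0$ only the terms with $i=0$ survive, and we obtain \eqref{eq.main}.
\end{proof}

\begin{remark}
Formula \eqref{eq.main} involves finitely many characteristic numbers, and the theorem shows that their sum is independent of the choices in Section \ref{sec.blowup}. We do not claim a formula in terms of the strata of $T^*_GM/G$ alone, without blow-ups.
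\end{remark}

\subsection{Special cases}
Suppose that all orbits have the same dimension, for instance that $G$ is finite. Then only one $Z_d$ is non-empty, and $N_d=0$. Formula \eqref{eq.main} reduces to Kawasaki's theorem on $M/G$. In general the other terms are needed.

\begin{example}\label{ex.sphere}
Let $G=SO(3)$ act on $M=S^3$, fixing two poles, and let $\alpha$ be trivial. For $\ell\ge1$, let $Pu$ be the trace-free symmetric part of $\nabla^\ell u$, where $u$ is a function. The bundles have ranks $1$ and $2\ell+1$, so $P$ is not transversally elliptic. The ranks cannot be balanced by adding bundles without $K$-fixed vectors: here $K=SO(2)$, and every non-zero $G$-module has a $K$-fixed vector. Nevertheless $P$ is uniformly $\alpha$-elliptic.

The set $Z_3$ consists of the two poles, with $N_3=\CC^3$. The representation of dimension $2\ell+1$ occurs once in $S^j\CC^3$ for $j=\ell,\ell+2,\dots$, and not otherwise. Hence
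\[
H_3(t)=2\,\frac{1-t^\ell}{1-t^2},\qquad[H_3]_+(1)=2\lfloor\ell/2\rfloor .
\]
The remaining orbifold is $Q_1\simeq T^*S^1/\{\pm1\}$, with $N_1=0$. Its contribution is the index of $(d/d\varphi)^\ell$ from even functions on the circle to functions of parity $(-1)^\ell$. This is $1$ for odd $\ell$ and $0$ for even $\ell$.

Therefore $\ind P^G=\ell$. As a check, in the height coordinate $x\in[-1,1]$ the operator $P^G$ is $(d/dx)^\ell$ on $C^\infty([-1,1])$. It is onto, with kernel of dimension $\ell$.
\end{example}

\begin{example}\label{ex.counter}
Let $G$ be either $U(2)$ or its subgroup of signed permutation matrices, of order $8$. Let $H=\{\operatorname{diag}(a,b)\mid a,b=\pm1\}$. Let $H$ act on $S^2\times S^1$ by a half-turn of $S^2$ when $a=-1$, and trivially when $a=1$. Put $M=G\times_H(S^2\times S^1)$, and let $E_0=E_1=E$ be the line bundle induced by the character $b$.

Then $K=\{\operatorname{diag}(1,\pm1)\}$ is a principal isotropy group, and $L^2(M;E)^G=0$. So $P=0$ is Fredholm on invariant sections.

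Let $\xi$ be a unit covector along $S^1$ over a pole of $S^2$, and let $g\in G$ exchange the two coordinates. Then $g\xi\in(S^*_GM)^K$. The group $K$ acts trivially on $E_{g\xi}$, since $b=1$ on $g^{-1}Kg$. The symbol of $P$ is thus not invertible on $E_{g\xi}^K\ne0$. Hence $P$ fails the ellipticity conditions of \cite{BCLN,BCN,Ba}. Note that $M/G$ is connected, and that $M$ itself is connected when $G=U(2)$.
\end{example}

\subsection{$G$-pseudodifferential operators}

\begin{proof}[Proof of Theorem \ref{thm.Gop}]
We may take $m=s=0$. Write $D=P+S$. For a finite set $\maF\subset\widehat G$, let $e_\maF$ be the projection onto the corresponding isotypical components. Let $V_\maF\subset L^2(G)$ be the span of their matrix coefficients.

The map $u\mapsto(g\mapsto T_gu)$ identifies $e_\maF L^2(M;E_i)$ with $L^2(M;E_i\otimes V_\maF)^G$, where $G$ acts on $V_\maF$ by left translation. It transforms $e_\maF De_\maF$ into $(D_\maF)^G$. Here $D_\maF$ is the invariant pseudodifferential operator obtained by compressing to $V_\maF$ the map
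\[
w\mapsto\Big(g\mapsto T_gPT_g^{-1}w(g)+\int_GT_gP_{g'}T_g^{-1}w(gg')\,dg'\Big).
\]
The same identification over $O=G\xi$ turns $e_\maF\sigma_O(D)e_\maF$ into the map \eqref{eq.red} of $D_\maF$ at $\xi$, for trivial $\alpha$.

Suppose that the principal orbits are finite. Then $G^0$ acts trivially on $M$, and only finitely many of its representations occur in $E_0$ and $E_1$. So $e_\maF=1$ for some $\maF$, and Theorem \ref{thm.main} for $D_\maF$ gives both assertions.

Now suppose that the principal orbits are infinite, so that $S^*_GM$ is nowhere dense in $S^*M$. Approximate the families $P_g$ and $T_g^{-1}P_gT_g$ uniformly by finite sums of fixed operators times matrix coefficients. This shows that, as $\maF$ increases,
\[
e_\maF Se_\maF\to S,\qquad e_\maF\sigma_O(S)e_\maF\to\sigma_O(S)
\]
in norm, uniformly in $O$.

Let $B$ be an operator of order zero whose symbol vanishes near $S^*_GM$. The operators $\mathcal L_ve_\maF$ are bounded, so $Be_\maF$ and $e_\maF B$ are compact. Hence $BS$ and $SB$ are compact. If $D$ is Fredholm, the essential norms of $PB$ and $BP$ are therefore at least a fixed multiple of that of $B$. So $\sigma_0(P)$ and its adjoint are uniformly bounded below off $S^*_GM$. By density, $P$ is elliptic.

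Assume then that $P$ is elliptic, with parametrix $P'$. Put $S'=P'S$, so that $P'D=1+S'$ modulo compact operators. By the norm convergence above, $1+S'$ is Fredholm if and only if the operators $1+e_\maF S'e_\maF$, for large $\maF$, have uniformly bounded inverses modulo compact operators. By Corollary \ref{cor.Fred}, this holds if and only if the operators $1+e_\maF\sigma_O(S')e_\maF$ have inverses bounded uniformly in $O$ and in large $\maF$. The last condition is equivalent to (1). When it holds,
\[
\ind D=\ind P+\ind\big((1+S')_\maF\big)^G
\]
for large $\maF$, and the last term is given by \eqref{eq.main}.
\end{proof}

\end{document}
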